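\documentclass[10pt]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Cl}{Cl}

\title[Prime $\mQ$-Fano 3-folds with Artin--Mumford torsion]{Prime $\mQ$-Fano threefolds with Artin--Mumford torsion and only $\frac12(1,1,1)$-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

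\begin{document}

\begin{abstract}
The torsion in $H^3$ found by Artin and Mumford on a nodal Fano 3-fold disappears when the nodes are smoothed. We construct a deformation class of prime $\mQ$-Fano 3-folds with only $\frac12(1,1,1)$-singularities in which every member has Artin--Mumford invariant $\mZ/2$. Thus no member is stably rational. A general member is a section of a $9$-dimensional key variety, and it degenerates to a birational model of the Artin--Mumford double solid. We show that this model also deforms to a second class of prime $\mQ$-Fano 3-folds, with the same genus and singularities but with no torsion.
\end{abstract}

\maketitle

\noindent 2020 \textit{Mathematics subject classification}: 14J45, 14E08, 14F22

\section{\textbf{Introduction}}

\subsection{Background}
We work over $\mC$. By a \textit{$\mQ$-Fano 3-fold} we mean a projective 3-fold $X$ with terminal singularities and $-K_X$ ample. We call it \textit{prime} if $\Cl X=\mZ K_X$. Its \textit{genus} is $h^0(-K_X)-2$.

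For a projective variety $X$ with a resolution $\widetilde X$, the \textit{Artin--Mumford invariant} is
\[
\AM(X):=\Tors H^3(\widetilde X,\mZ).
\]
It is a stable birational invariant and vanishes for stably rational varieties \cite{AM}. For a $\mQ$-Fano 3-fold it is the Brauer group of $\widetilde X$. Beauville \cite{Be} asked whether it can be nonzero for a nonsingular Fano variety. Ottem and Rennemo \cite{OR} found examples of Picard number one in each even dimension at least four. For nonsingular Fano 3-folds it vanishes by the classification.

\subsection{The problem in dimension three}

\subsubsection{\textbf{Previous research}}
Singular Fano 3-folds with $\AM\neq0$ do exist. The first is the double solid branched along a quartic symmetroid \cite{AM} (see also \cite{En}). Others occur among sextic double solids \cite{IKP} and double quadrics \cite{Ku}. All of these are nodal, and the nodes are essential: a Gorenstein $\mQ$-Fano 3-fold is smoothable \cite{Na}, so its general deformation has $\AM=0$.

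In the non-Gorenstein case, the role of the nonsingular 3-folds is played by those with only cyclic quotient singularities. These singularities are rigid \cite{Sc}, and a $\mQ$-Fano 3-fold with ordinary terminal singularities deforms to one of this kind \cite{Sa}. The 3-dimensional form of Beauville's question is therefore the following.

\smallskip
\textit{Can a prime $\mQ$-Fano 3-fold with only cyclic quotient singularities have $\AM\ne0$?}
\smallskip

\noindent Without primality there are easy examples, obtained by dividing a nonsingular Fano 3-fold by a suitable non-cyclic abelian group with isolated fixed points. To our knowledge, no prime example was known.

\subsubsection{\textbf{The aim of this paper}}
We answer the question affirmatively, already for Gorenstein index two. The only singularities we need are $\frac12(1,1,1)$-points, which we call \textit{$\frac12$-singularities}. Prime $\mQ$-Fano 3-folds with such singularities were studied in \cite{Ta} when the genus is at least $2$. Ours have genus $-1$.

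\subsection{The key variety}
Let $\mathsf S$ be the $10$-dimensional space of symmetric $4\times4$ matrices.

\begin{defn}\label{def:key}
Let $s$ be a coordinate of weight $1$, let $g\in\mathsf S$ have entries of weight $2$, and let $z=(z_1,\dots,z_4)^{\tr}$ have entries of weight $3$. The \textit{key variety} is
\[
\Sigma:=\{\,gz=0,\ zz^{\tr}=\adj g\,\}\subset\mP(1,2^{10},3^4),
\]
where $\adj$ denotes the adjugate matrix. For $a\in\mathsf S$ and a $4$-dimensional subspace $W\subset\mathsf S$, we set
\[
X(a,W):=\Sigma\cap\{\,g-s^2a\in W\,\}.
\]
\end{defn}

Thus $X(a,W)$ is cut out of $\Sigma$ by six forms of weight two, and it lies in $\mP(1,2^4,3^4)$. A general section of $\Sigma$ by six such forms is some $X(a,W)$ with $\rank a=4$.

\begin{defn}
Consider flat projective families, over connected bases, of $\mQ$-Fano 3-folds with only $\frac12$-singularities. A \textit{deformation class} is a class for the equivalence relation generated by being fibers of one such family.
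\end{defn}

\subsection{Main result}

\begin{thm}\label{thm:main}
There are two deformation classes, Type $T$ and Type $F$, of prime $\mQ$-Fano 3-folds with ten $\frac12$-singularities, genus $-1$, $(-K)^3=1$ and simply connected smooth locus, with the following properties.
\begin{enumerate}
\item Every $X$ of Type $T$ has $\AM(X)\simeq\mZ/2$, and hence is not stably rational. If $\rank a=4$ and $W$ is general, then $X(a,W)$ is of Type $T$, and each of its small deformations is again a section of $\Sigma$.
\item If $\rank a=1$ and $W$ is general, then $X_0:=X(a,W)$ is birational to the Artin--Mumford double solid of the web $W$. Its singularities are ten $\frac12$-singularities and the vertex of one cone over a nonsingular sextic del Pezzo surface.
\item Every $X$ of Type $F$ has $\AM(X)=0$. The 3-fold $X_0$ deforms both to 3-folds of Type $T$ and to 3-folds of Type $F$.
\end{enumerate}
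\end{thm}

The letters stand for ``torsion'' and ``torsion-free''. In particular, the Artin--Mumford invariant of a prime $\mQ$-Fano 3-fold with cyclic quotient singularities is not determined by its genus and its singularities.

Several ingredients come from earlier work. We detect the torsion by the method of Ottem and Rennemo, who apply a Lefschetz theorem to a quotient by $\SO_4$. Our group is $\SO_3$. The equations $gz=0$, $zz^{\tr}=\adj g$ are classical in the study of symmetroids (cf.~\cite{Ca}). The two smoothings of the cone over a sextic del Pezzo surface are well known \cite{Al,Gro}, and were used in \cite{KP} to join families of nonsingular Fano 3-folds.

The closest construction is due to Coughlan \cite{Co}, who extends quartic symmetroids, by means of a projection, to Fano varieties with ten $\frac12$-points. His 3-folds have the same numerical invariants as ours. We do not determine their deformation class, and we do not claim that Types $T$ and $F$ are the only classes with these invariants.

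\subsection{Structure of the paper}
Section \ref{sec:top} contains two topological tools. In Section \ref{sec:key} we describe $\Sigma$ as a quotient and study its sections. Theorem \ref{thm:main} (1), (2) and (3) are proved in Sections \ref{sec:T}, \ref{sec:X0} and \ref{sec:F}, respectively.

\medskip
\noindent\textbf{Notation and Conventions:}
\begin{itemize}
\item $X^\circ$: the smooth locus of a 3-fold $X$.
\item Homology and singular cohomology have integral coefficients.
\item $\mP(V)$: the space of lines in a vector space $V$.
\item $T_X$ and $\Omega_X^{[p]}$: the dual of $\Omega_X^1$ and the double dual of $\Omega_X^p$.
\end{itemize}

\section{\textbf{Topological preliminaries}}\label{sec:top}

\begin{lem}\label{lem:crit}
Let $X$ be a $\mQ$-Fano 3-fold with only $\frac12$-singularities.
\begin{enumerate}
\item $\AM(X)\simeq\Tors H_2(X^\circ)$.
\item If $H^2(X^\circ)$ is generated by $c_1(X^\circ)$, then $X$ is prime.
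\item The degree $(-K_X)^3$, the number of singular points, and the manifold $X^\circ$ together with the class $c_1(X^\circ)$ are constant in a deformation class.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widetilde X\to X$ be the blow-up of the singular points, with exceptional divisors $E_i\simeq\mP^2$. The Thom isomorphism gives an exact sequence
\[
0=\textstyle\bigoplus H_1(E_i)\to H_2(X^\circ)\to H_2(\widetilde X)\to\bigoplus H_0(E_i).
\]
Hence $\Tors H_2(X^\circ)=\Tors H_2(\widetilde X)$, and (1) follows from the universal coefficient theorem.

Since $H^1(\sO_{\widetilde X})=H^2(\sO_{\widetilde X})=0$, we have $\operatorname{Pic}\widetilde X=H^2(\widetilde X)$. The kernel of $H^2(\widetilde X)\to H^2(X^\circ)$ is spanned by the $E_i$. Thus $\Cl X$ injects into $H^2(X^\circ)$, which gives (2).

By \cite{Sc}, a family is analytically trivial near each $\frac12$-singularity. So we can blow up these points simultaneously, and (3) follows from Ehresmann's theorem for the pairs $(\widetilde X,\bigcup E_i)$.
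\end{proof}

We use the following case of the Lefschetz theorem of Goresky and MacPherson. The morphism in it need not be proper.

\begin{thm}[{\cite[Part II, \S1.2]{GM}}]\label{thm:GM}
Let $Z$ be a nonsingular connected variety of dimension $n$ and $\psi\colon Z\to\mP^N$ a morphism. Assume that, for each $k\ge0$, the set of points of $\mP^N$ with $k$-dimensional fiber is empty or has dimension at most $n-2k$. Then, for a general linear subspace $\Lambda$ of codimension $c$, the map $\pi_i(\psi^{-1}\Lambda)\to\pi_i(Z)$ is bijective for $i<n-c$.
\end{thm}

\section{\textbf{The key variety and its sections}}\label{sec:key}

\subsection{The key variety as a quotient}
Let $\mathsf M$ be the space of $3\times4$ matrices $M=(v_1,\dots,v_4)$. The group $G:=\SO_3\times\mC^*$ acts on $\mathsf M\times\mC$ by
\[
(\gamma,t)\cdot(M,s)=(t\gamma M,ts).
\]
Put $g=M^{\tr}M$, and let $z_i$ be $(-1)^i$ times the minor of $M$ obtained by deleting $v_i$. By the fundamental theorems of invariant theory \cite{We}, the entries of $g$ and $z$ generate $\mC[\mathsf M]^{\SO_3}$, with the relations in Definition \ref{def:key}. Therefore the affine cone over $\Sigma$ is
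\[
\sK:=(\mathsf M\times\mC)/\!\!/\SO_3.
\]
It is normal and Cohen--Macaulay of dimension $10$. The forms of weight two define a finite morphism
\[
\varphi\colon\Sigma\to\mP(\mathsf S\oplus\mC),\qquad [s,g,z]\mapsto[g:s^2],
\]
onto the quartic $\{\det g=0\}$. It has degree two, because $(g,s^2)$ determines each of $s$ and $z$ up to sign, while $-1\in\mC^*$ changes both signs. Hence
\begin{equation}\label{eq:deg}
\sO_\Sigma(2)^9=8.
\end{equation}

We consider the open subsets
\[
\sK':=\{\rank g\geq2\}\subset\sK,\qquad \sK'':=\sK'\setminus\{s=0,\ z=0\},
\]
and their images $\Sigma''\subset\Sigma'\subset\Sigma$.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item $\sK'$ is nonsingular and has a nowhere vanishing $10$-form of weight $13$.
\item $\mC^*$ acts freely on $\sK''$. At the other points of $\sK'$ the stabilizer is $\{\pm1\}$, and these are exactly the points with $s=0$ and $\rank g=2$.
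\item The preimage $U\subset\mathsf M\times\mC$ of $\sK''$ is a principal $G$-bundle over $\Sigma''$. The variety $\Sigma''$ is simply connected, and
\[
(w_2,c_1(\sO(1)))\colon H_2(\Sigma'')\to\mZ/2\oplus\mZ
\]
is an isomorphism, where $w_2$ is the second Stiefel--Whitney class of the associated $\SO_3$-bundle.
\end{enumerate}
\end{prop}

\begin{proof}
(1). The rank of $g$ is the rank of the quadratic form of $\mC^3$ on the span of the $v_i$. If it is at least $2$, the span contains a nondegenerate plane. An element of $\SO_3$ fixing this plane pointwise is the identity. Thus all orbits over $\sK'$ are free, and so they are closed. By Luna's slice theorem the quotient map is a principal $\SO_3$-bundle over $\sK'$, and $\sK'$ is nonsingular. The volume form of $\mathsf M\times\mC$ has weight $13$. Its contraction with a basis of $\mathfrak{so}_3$ descends to the required form.

(2). If $t\in\mC^*$ fixes a point with $g\neq0$, then $t^2=1$. The element $-1$ fixes the point exactly when $s=0$ and $z=0$. Since $zz^{\tr}=\adj g$, we have $z=0$ if and only if $\rank g\le2$.

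(3). The first assertion follows from the proof of (1) and from (2). The complement of $U$ is
\[
\{\rank g\le1\}\cup\{s=0,\ \rank M\le2\}.
\]
The second set has codimension $3$. On the first, all the $v_i$ lie in a plane tangent to the isotropic cone. These planes form a one-parameter family, so such matrices form a set of dimension at most $1+8=9$ in $\mathsf M$. Thus the complement of $U$ has codimension $3$, and $\pi_1(U)=\pi_2(U)=0$.

The homotopy sequence of the bundle gives $\pi_1(\Sigma'')=1$ and $\pi_2(\Sigma'')\simeq\pi_1(G)=\mZ/2\oplus\mZ$. Up to sign, the two components of this boundary map are $w_2$ and $c_1(\sO(1))$. We conclude by the Hurewicz theorem.
\end{proof}

\subsection{The sections $X(a,W)$}
The group $\mathrm{GL}_4$ acts on $\Sigma$ through right multiplication on $\mathsf M$. When $\rank a=1$, we may therefore assume that $a=\operatorname{diag}(0,0,0,1)$, and we always do so. In this case
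\begin{equation}\label{eq:det}
\det(A+ua)=\det A+u\,(\adj A)_{44}\qquad(A\in\mathsf S,\ u\in\mC).
\end{equation}

Consider the rational map
\[
\psi_a\colon\Sigma\dashrightarrow\mP(\mathsf S)=\mP^9,\qquad[s,g,z]\mapsto[g-s^2a].
\]
It is a morphism if $\rank a=4$. If $\rank a=1$, its only base point is $P:=[1,a,0]$, which lies outside $\Sigma'$.

\begin{lem}\label{lem:small}
If $\rank a$ is $1$ or $4$, then $\psi_a|_{\Sigma''}$ satisfies the assumption of Theorem \ref{thm:GM} with $n=9$.
\end{lem}

\begin{proof}
The finite morphism $\varphi$ sends the fiber over $[A]$ into the affine line $\{[A+ua:u]\mid u\in\mC\}$. Hence the fiber has dimension at most $1$. If its dimension is $1$, then $\det(A+ua)=0$ for all $u$. This is impossible when $\rank a=4$. When $\rank a=1$, it means $\det A=(\adj A)_{44}=0$ by \eqref{eq:det}. As $\det$ is irreducible, these equations define a subset of dimension $7$ in $\mP^9$.
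\end{proof}

\begin{prop}\label{prop:sec}
Assume that $\rank a$ is $1$ or $4$ and that $W$ is general. Put $X=X(a,W)$.
\begin{enumerate}
\item $X$ is a normal 3-fold. It is contained in $\Sigma'$, except for the point $P$ when $\rank a=1$.
\item $X\cap\Sigma''$ is nonsingular, and $X\cap(\Sigma'\setminus\Sigma'')$ consists of ten $\frac12$-singularities of $X$.
\item $-K_X=\sO_X(1)$ and $(-K_X)^3=1$. The system $|-2K_X|$ is free.
\item $X\cap\Sigma''$ is simply connected, and $(w_2,c_1)\colon H_2(X\cap\Sigma'')\to\mZ/2\oplus\mZ$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Away from $P$, the scheme $X$ is the preimage under $\psi_a$ of $\mP(W)$, which has codimension $6$. The set $\Sigma\setminus\Sigma'$ has dimension $4$, so its image misses $\mP(W)$. This gives the inclusion in (1).

Let $\widehat X\subset\sK$ be the affine cone over $X$. The entries of $g-s^2a$ have no common zero on $\sK'$. By Bertini's theorem, $\widehat X\cap\sK'$ is nonsingular of dimension $4$. Thus $\widehat X$ is a complete intersection in $\sK$ which is nonsingular in codimension one, and hence it is normal.

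By Proposition \ref{prop:key} (2), $\psi_a$ maps $\Sigma'\setminus\Sigma''$ bijectively onto the locus of matrices of rank $2$. The closure of this locus has dimension $6$ and degree $10$. So $X\cap(\Sigma'\setminus\Sigma'')$ consists of ten points. The fixed locus of $-1\in\mC^*$ on $\widehat X\cap\sK'$ is the union of the ten corresponding orbits. Hence $-1$ acts as minus the identity on a $3$-dimensional slice to each of them. This proves (2).

The residue of the $10$-form of Proposition \ref{prop:key} (1) is a nowhere vanishing $4$-form on $\widehat X\cap\sK'$, of weight $13-6\cdot2=1$. Thus $-K_X=\sO_X(1)$. The rest of (3) follows from \eqref{eq:deg} and $\sO_\Sigma(2)=\varphi^*\sO(1)$.

Finally, Theorem \ref{thm:GM} applies with $n-c=3$ by Lemma \ref{lem:small}. It shows that $X\cap\Sigma''$ is connected, so $X$ is irreducible. Together with Proposition \ref{prop:key} (3), it also gives (4).
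\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:main} (1)}}\label{sec:T}

Let $X=X(a,W)$, with $\rank a=4$ and $W$ general. These 3-folds form an irreducible family, and we define \textit{Type $T$} to be their deformation class.

\subsection{The invariants}
By Proposition \ref{prop:sec}, $X$ is a $\mQ$-Fano 3-fold of degree $1$ with ten $\frac12$-singularities. Its smooth locus $X^\circ=X\cap\Sigma''$ is simply connected, $\Tors H_2(X^\circ)\simeq\mZ/2$, and $c_1$ generates $H^2(X^\circ)$. By Lemma \ref{lem:crit} (3), all of this holds for every 3-fold of Type $T$. By Lemma \ref{lem:crit} (1) and (2), every such 3-fold is prime and has $\AM\simeq\mZ/2$. The orbifold Riemann--Roch formula and Kawamata--Viehweg vanishing give
\begin{equation}\label{eq:RR}
h^0(-K)=\tfrac12(-K)^3+3-\tfrac{10}4=1,
\end{equation}
so the genus is $-1$.

\subsection{Small deformations}

\begin{prop}
Every small deformation of $X$ is cut out of $\Sigma$ by six forms of weight two.
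\end{prop}

\begin{proof}
Let $\mathcal V$ be the rank $3$ vector bundle on $\sK'$ associated with the representation $\mC^3\simeq\mathfrak{so}_3$. There is an exact sequence
\begin{equation}\label{eq:Atiyah}
0\to\mathcal V\to\mathcal V^{\oplus4}\oplus\sO\to T_{\sK'}\to0.
\end{equation}
The bundle $\mathcal V$ is the sheaf of the module $N=(\mC[\mathsf M\times\mC]\otimes\mC^3)^{\SO_3}$. The trace ring of generic matrices is a Cohen--Macaulay module over its center \cite{VdB}. We apply this to four $2\times2$ matrices, using $\mathrm{PGL}_2\simeq\SO_3$ and $\mathfrak{gl}_2=\mC\oplus\mC^3$. After removing the traces and adjoining $s$, it shows that $N$ is a maximal Cohen--Macaulay module on $\sK$.

The six equations of $\widehat X$ thus form a regular sequence on both $\sO_\sK$ and $N$, and the quotients have depth $4$ at the vertex. On $\widehat X^*:=\widehat X\setminus\{0\}\subset\sK'$ we obtain
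\[
H^i(\widehat X^*,\sO)=H^i(\widehat X^*,\mathcal V)=0\qquad(i=1,2).
\]
By \eqref{eq:Atiyah}, $H^1(\widehat X^*,T_{\sK'}|_{\widehat X^*})=0$. Hence the sections of the normal bundle surject onto $H^1(T_{\widehat X^*})$.

Now take $\mC^*$-invariants. The Euler sequence and the vanishing above identify $H^1(T_{\widehat X^*})^{\mC^*}$ with $H^1(X,T_X)$. We get a surjection
\[
H^0(\sO_X(2))^{\oplus6}\to H^1(X,T_X).
\]
Its source is the tangent space to the Grassmannian of $6$-dimensional spaces of forms of weight two. Its target is the space of all first order deformations of $X$, because the singularities are rigid. So the family of sections of $\Sigma$ has a nonsingular base and a surjective Kodaira--Spencer map at $X$, and is therefore complete there.
\end{proof}

This finishes the proof of Theorem \ref{thm:main} (1).

\section{\textbf{Proof of Theorem \ref{thm:main} (2)}}\label{sec:X0}

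From now on, $a=\operatorname{diag}(0,0,0,1)$, $W$ is general, and $X_0=X(a,W)$.

\subsection{The birational map to the double solid}
The Artin--Mumford double solid of $W$ is
\[
V:=\{w^2+\det A=0\}\subset\mP(1^4,2),\qquad A\in W.
\]

\begin{prop}\label{prop:bir}
The assignment $A=g-s^2a$, $w=sz_4$ defines a birational map $X_0\dashrightarrow V$.
\end{prop}

\begin{proof}
On $X_0$ we have $\det g=0$ and $(\adj A)_{44}=(\adj g)_{44}=z_4^2$. By \eqref{eq:det}, $\det A=-s^2z_4^2$. So we obtain a morphism
\[
X_0\cap\{z_4\ne0\}\to V\cap\{(\adj A)_{44}\ne0\}.
\]
Given $(A,w)$ in the target, choose a square root $z_4$ of $(\adj A)_{44}$. We must then take $s=w/z_4$ and $g=A+s^2a$. By \eqref{eq:det}, $g$ has rank $3$, so there is a unique $z$ with last entry $z_4$ and $zz^{\tr}=\adj g$. It satisfies $gz=0$. The other square root replaces $(s,z)$ by $(-s,-z)$, which gives the same point of $\Sigma$. Hence the morphism is bijective.
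\end{proof}

\subsection{The singular point $P$}
A nonsingular sextic del Pezzo surface $D$ is the blow-up of $\mP^2$ at three points. We denote by $h$ the pull-back of a line and by $e_1,e_2,e_3$ the exceptional curves, and put
\[
\rho:=h-e_1-e_2-e_3.
\]
The lattice $K_D^\perp\subset H_2(D)$ has basis $\rho$, $e_1-e_2$, $e_2-e_3$. As $D$ is toric, Bott vanishing gives
\begin{equation}\label{eq:Bott}
H^1(D,\Omega_D^p(-kK_D))=0\qquad(p\geq0,\ k\geq1).
\end{equation}
Let $C_D$ be the affine cone over the anticanonical embedding of $D$. Its link $L$ is the circle bundle over $D$ with Euler class $K_D$. This class is primitive, so $L$ is simply connected. The Gysin sequence identifies $H_2(L)$ with $K_D^\perp$.

\begin{prop}\label{prop:P}
\begin{enumerate}
\item The analytic germ $(X_0,P)$ is isomorphic to $(C_D,0)$. In particular, $X_0^\circ=X_0\cap\Sigma''$.
\item The image of $\rho\in H_2(L)$ in $H_2(X_0^\circ)\simeq\mZ/2\oplus\mZ$ is the element of order two.
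\end{enumerate}
\end{prop}

\begin{proof}
(1). The chart $s=1$ of $\Sigma$ is $\mathsf M/\!\!/\SO_3$. Choose coordinates on $\mC^3$ in which the quadratic form is $\xi\eta+c^2$. Near $P$, let $r$ be the square root of $g_{44}$ with $r(P)=1$. Using $\SO_3$, we normalize $v_4=(0,0,r)$, and we write $v_i=(\xi_i,\eta_i,c_i)$ for $i\le3$. The remaining group is $\SO_2\simeq\mC^*$. It acts on the column vectors $\xi,\eta,c\in\mC^3$ with weights $1,-1,0$.

Let $\mathcal C$ be the cone over $\mP^2\times\mP^2$, consisting of the matrices $m=\xi\eta^{\tr}$. We have identified the germ $(\Sigma,P)$ with the germ of $\mathcal C\times\mC^3\times\mC$ at $(m,c,r)=(0,0,1)$. In these coordinates,
\[
g-a=\begin{pmatrix}B&rc\\ rc^{\tr}&r^2-1\end{pmatrix},\qquad B=\tfrac12(m+m^{\tr})+cc^{\tr}.
\]

Since $W$ is general, taking the upper left block maps it isomorphically onto a general subspace $\{\lambda_1=\lambda_2=0\}$ of the symmetric $3\times3$ matrices. So, for some linear map $\ell$ to $\mC^4$, the equations of $X_0$ are
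\[
(rc,\ r^2-1)=\ell(B),\qquad\lambda_1(B)=\lambda_2(B)=0.
\]
By the implicit function theorem, the first four equations express $c$ and $r-1$ as functions of $m$ vanishing at $0$. Thus $(X_0,P)$ is defined in $(\mathcal C,0)$ by
\[
\lambda_j(m+m^{\tr})+(\text{terms of order at least }2)=0\qquad(j=1,2).
\]

The symmetric bilinear forms have no base point on $\mP^2\times\mP^2$. Hence the two linear parts cut out a nonsingular sextic del Pezzo surface $D$ transversally, and we may take $h=\sO(1,0)|_D$. The blow-up of $\mathcal C$ at the vertex is the total space of $\sO(-1,-1)$. Near the zero section, the strict transform of $X_0$ is therefore nonsingular, and it meets the zero section in $D$, with normal bundle $K_D$.

By Grauert's criterion \cite[\S4]{Gra}, a nonsingular compact divisor $D$ with negative normal bundle $\mathcal N$ has a neighborhood isomorphic to a neighborhood of the zero section of $\mathcal N$, provided that $H^1(T_D\otimes\mathcal N^{-k})=H^1(\mathcal N^{-k})=0$ for all $k\ge1$. This holds by \eqref{eq:Bott}, since $T_D\simeq\Omega_D^1(-K_D)$. As $X_0$ and $C_D$ are normal, (1) follows.

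(2). The bundle $\sO(1)$ is trivialized by $s$ near $P$, so $c_1(\rho)=0$. On a punctured neighborhood of $P$, the normalization of $v_4$ reduces the $\SO_3$-bundle to the $\SO_2$-bundle
\[
\{\xi\ne0,\ \eta\neq0\}\to\mathcal C\setminus\{0\}.
\]
Its first Chern class is, up to sign, the pull-back of $\sO(1,0)$. Hence $w_2(\rho)\equiv h\cdot\rho=1\pmod 2$. Now apply Proposition \ref{prop:sec} (4).
\end{proof}

Propositions \ref{prop:sec}, \ref{prop:bir} and \ref{prop:P} prove Theorem \ref{thm:main} (2).

\section{\textbf{Proof of Theorem \ref{thm:main} (3)}}\label{sec:F}

Since $\Sigma$ is Cohen--Macaulay, its $3$-dimensional sections by six forms of weight two form a flat family. So $X_0$ deforms to 3-folds of Type $T$. Near $P$, this smooths $C_D$ inside the cone over $\mP^2\times\mP^2$. We obtain Type $F$ by using the cone over $\mP^1\times\mP^1\times\mP^1$ instead.

\subsection{Preliminary results}
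The pencils $|h-e_i|$ embed $D$ in $Y:=\mP^1\times\mP^1\times\mP^1$ as a divisor of type $(1,1,1)$. Let $C_Y\subset\mC^8$ be the cone over the Segre embedding of $Y$. The equation of $D$ is a linear function $f\colon C_Y\to\mC$ with $f^{-1}(0)=C_D$. This is a smoothing of $C_D$ with Gorenstein total space. Let $\Phi$ be its Milnor fiber, whose boundary we identify with $L$.

\begin{lem}\label{lem:Milnor}
$\Phi$ is simply connected, and $H_2(L)\to H_2(\Phi)$ is surjective with kernel $\mZ\rho$.
\end{lem}

\begin{proof}
As $\Phi$ is a Stein domain of complex dimension $3$, it is obtained from its boundary by attaching cells of dimension at least $3$. This gives the simple connectedness and the surjectivity.

By homogeneity, the projection $C_Y\setminus\{0\}\to Y$ restricts to a homotopy equivalence $\Phi\to Y\setminus D$. Since $H_3(Y,Y\setminus D)\simeq H_1(D)=0$, the map $H_2(\Phi)\to H_2(Y)$ is injective. The isotopy from $L$ to $\partial\Phi$ takes place in $C_Y\setminus\{0\}$. So the required kernel is that of
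\[
K_D^\perp\to H_2(Y)=\mZ^3,\qquad x\mapsto\bigl(x\cdot(h-e_i)\bigr)_{i=1,2,3}.
\]
This map sends $\rho$, $e_1-e_2$, $e_2-e_3$ to $0$, $(1,-1,0)$, $(0,1,-1)$, respectively.
\end{proof}

\begin{lem}\label{lem:van}
$H^2(X_0,T_{X_0})=0$.
\end{lem}

\begin{proof}
A general member of $|-2K_{X_0}|$ is nonsingular and avoids the singular points. It defines a double cover
\[
\pi\colon Z=\operatorname{Spec}\bigl(\sO\oplus\sO(K_{X_0})\bigr)\to X_0.
\]
This is the index one cover near each $\frac12$-singularity and is \'etale over $P$. Hence $Z$ is nonsingular except at two points, each isomorphic to $(C_D,0)$. The reflexive pull-back $\mathcal L$ of $\sO(-K_{X_0})$ is an ample line bundle.

Over $X_0^\circ$, the invariant part of $\pi_*(\Omega_Z^{[2]}\otimes\mathcal L)$ is $\Omega^2(-K)\simeq T$. By reflexivity, $T_{X_0}$ is a direct summand of this sheaf. It suffices to prove $H^2(Z,\Omega_Z^{[2]}\otimes\mathcal L)=0$.

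Let $\mu\colon\widetilde Z\to Z$ be the blow-up of the two singular points, and let $E\simeq D\sqcup D$ be its exceptional divisor. Steenbrink's vanishing theorem \cite[Thm.~2]{St} states that
\[
H^q\bigl(\widetilde Z,\Omega^p_{\widetilde Z}(\log E)(-E)\otimes\mu^*\mathcal L\bigr)=0\qquad(p+q>3).
\]
Put $\mathcal F=\Omega^2_{\widetilde Z}(\log E)(-E)$. For $k\ge1$, the residue map gives an exact sequence
\[
0\to\Omega_E^2(-kK_E)\to\mathcal F(-(k-1)E)|_E\to\Omega^1_E(-kK_E)\to0.
\]
By \eqref{eq:Bott} and the theorem on formal functions, $R^1\mu_*\mathcal F=0$. The Leray spectral sequence then embeds $H^2(Z,\mu_*\mathcal F\otimes\mathcal L)$ in $H^2(\widetilde Z,\mathcal F\otimes\mu^*\mathcal L)=0$. Finally, $\mu_*\mathcal F$ is a subsheaf of $\Omega_Z^{[2]}$ with quotient of finite length, so $H^2(Z,\Omega_Z^{[2]}\otimes\mathcal L)=0$.
\end{proof}

\subsection{Construction of Type $F$}
The singularities of $X_0$ are isolated. By Lemma \ref{lem:van} and the local-to-global spectral sequence, the map
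\[
\operatorname{Def}(X_0)\to\prod_{x\in\operatorname{Sing}X_0}\operatorname{Def}(X_0,x)
\]
is surjective on tangent spaces and injective on obstruction spaces. Hence it is smooth. So there is a proper flat family $\mathcal X\to\Delta$ over a disc, with central fiber $X_0$, which is trivial near the ten $\frac12$-singularities and isomorphic to $f\colon C_Y\to\mC$ near $P$.

The divisor $-2K_{\mathcal X/\Delta}$ is Cartier and is ample on $X_0$. After shrinking $\Delta$, it is relatively ample. Thus, for small $t\neq0$, the fiber $X_t$ is a $\mQ$-Fano 3-fold of degree $1$ whose singularities are ten $\frac12$-singularities. Its genus is $-1$ by \eqref{eq:RR}. We define \textit{Type $F$} to be its deformation class.

\subsection{The invariants of Type $F$}
The manifold $X_t^\circ$ is obtained from $X_0^\circ$ by removing a punctured conical neighborhood of $P$ and gluing in $\Phi$ along $L$. The removal does not change the homotopy type. On the common part, the first Chern classes of $X_t^\circ$ and $X_0^\circ$ agree.

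The spaces $X_0^\circ$, $L$ and $\Phi$ are simply connected, and so $X_t^\circ$ is simply connected by van Kampen's theorem. The Mayer--Vietoris sequence and Lemma \ref{lem:Milnor} give
\[
H_2(X_t^\circ)\simeq\bigl(H_2(X_0^\circ)\oplus H_2(\Phi)\bigr)/H_2(L)\simeq H_2(X_0^\circ)/\langle\rho\rangle.
\]
By Propositions \ref{prop:sec} (4) and \ref{prop:P} (2), $c_1$ maps the last group isomorphically onto $\mZ$. By Lemma \ref{lem:crit}, every 3-fold of Type $F$ is therefore prime, has simply connected smooth locus, and has $\AM=0$. In particular, Types $T$ and $F$ are distinct. This completes the proof of Theorem \ref{thm:main}. \hfill$\square$

\end{document}
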